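\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{notat}[thm]{Notation}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\CCC}{\mathfrak{c}}
\newcommand{\EEE}{\mathfrak{e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\grothflat}{\mathsf{Grt}_{\flat}}
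\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Qcoh}{\mathsf{Qcoh}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator*{\colim}{colim}

\title[Individual exponentials and exponentiable schemes]{Individual exponentials of Grothendieck categories and exponentiable schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Liberti and Ramos Gonz\'alez proved that a Grothendieck category $\ce$ is continuous if and only if the exponential $\cb^\ce$, taken with respect to flat morphisms, exists for every $\cb$. We show that over a field any one nonzero $\cb$ suffices: $\cb^\ce$ exists if and only if $\cb=0$ or $\ce$ is continuous. This holds over no other nonzero ring. We then give a negative answer to their question whether every scheme is exponentiable. Among the quasi-separated schemes that have a countable affine cover or noetherian local rings, we determine the exponentiable ones. In particular, a locally noetherian scheme is exponentiable exactly when its irreducible components are quasi-compact.
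\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General setting}
Fix a commutative ring $k$. The objects of the $2$-category $\grothflat$ are the $k$-linear Grothendieck categories, regarded as noncommutative schemes. A flat morphism $\cc\to\cb$ is an exact cocontinuous functor $\cb\to\cc$. Di Liberti and Ramos Gonz\'alez \cite{DR} showed that the tensor product $\boxtimes$ of \cite{LRS} makes $\grothflat$ monoidal. They studied the exponentials $\cb^\ce$, which are defined by a pseudonatural equivalence
\[
\grothflat(\ca\boxtimes\ce,\cb)\simeq\grothflat(\ca,\cb^\ce).
\]
Their main theorem says that $\ce$ is \emph{exponentiable}, meaning that $\cb^\ce$ exists for all $\cb$, if and only if $\ce$ is a continuous category. It is the linear counterpart of theorems of Johnstone and Joyal on topoi \cite{JJ} and of Anel and Lejay on $\infty$-topoi \cite{AL}.

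Continuous presentable categories have since been much studied under the name \emph{compactly assembled} \cite{KNP}. For a Grothendieck category the condition means that products distribute over filtered colimits \cite[Rem 1.42]{Efi}. Together with exactness of products it characterizes dualizability \cite{Ste,Kanda}. These results do not tell us when a given exponential exists, nor which schemes have a continuous category of quasi-coherent sheaves. We address both problems.

\subsection{Individual exponentials}
When $\ce$ is not continuous, the proof in \cite{DR} exhibits one missing exponential, whose base is the object classifier $\Mod(k)[\mathbb O]$. It leaves open whether, say, $\Qcoh(Y)^\ce$ exists for a given scheme $Y$. Topology suggests that it often should: the exponential $2^X$ of the discrete two-point space exists for every connected space $X$, exponentiable or not. We prove that over a field there are no such accidents. Nothing is assumed about $\cb$; in particular it need not have a point.

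\subsection{Exponentiable schemes}
A scheme $X$ is called exponentiable if $\Qcoh(X)$ is. Quasi-compact quasi-separated schemes are exponentiable \cite[Prop 7.2]{DR}, and \cite[Question 7.5]{DR} asks whether all schemes are. An example of Hartshorne \cite[\S II.7]{Har} shows that $\Qcoh(X)$ need not be locally finitely generated; see \cite[Rem B.4]{CS}. This alone does not decide the question, because an exponentiable scheme may have no nonzero finitely presentable object in $\Qcoh(X)$ (Example \ref{exa:valuation}). The answer turns out to be negative, even for smooth separated surfaces. One of our criteria parallels the theorem of Day and Kelly \cite{DK}, by which a space is exponentiable exactly when its lattice of opens is continuous.

\subsection{Structure of the paper}
\begin{itemize}[leftmargin=2.5em]
\item[\S2] recalls the tensor product and expresses continuity through compact morphisms.
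\item[\S3] studies the \textbf{tensor product over a field}, and proves the descent statement on which the main argument rests (Proposition \ref{prop:descent}).
\item[\S4] proves the \textbf{main theorem}.
\begin{thm*}[Theorem \ref{thm:main}]
Let $\cb$ and $\ce$ be Grothendieck categories over a field. Then $\cb^\ce$ exists in $\grothflat$ if and only if $\cb=0$ or $\ce$ is continuous.
\end{thm*}
\noindent Over every nonzero ring that is not a field the statement is false (Proposition \ref{prop:onlyfields}), but a fibrewise necessary condition remains (Corollary \ref{cor:fibres}).
\item[\S5] characterizes \textbf{exponentiable schemes}, over any $k$.
\begin{thm*}[Theorem \ref{thm:schemes}, Corollary \ref{cor:noeth}]
Let $X$ be a quasi-separated scheme that has a countable affine cover, or whose local rings are noetherian. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
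\item for each quasi-compact open $U$ there are a quasi-compact open $V$ and a quasi-coherent ideal $J$, with $J|_U=\co_U$, that annihilates all quasi-coherent sheaves vanishing on $V$;
\item $X$ is exponentiable;
\item the lattice of quasi-coherent ideals of $X$ is continuous.
\end{enumerate}
If $X$ is locally noetherian, they hold if and only if all irreducible components of $X$ are quasi-compact.
\end{thm*}
\item[\S6] gives \textbf{examples}. We do not classify all exponentiable schemes, and we show there that these criteria cannot do so. For general separated schemes (c) does not imply (b). Moreover, ZFC does not prove that (b) implies (a), provided that weakly compact cardinals are consistent.
\end{itemize}

\section{Preliminaries}

This section collects known material in the form in which we use it.

\begin{notat}
Categories and functors are $k$-linear, and schemes are $k$-schemes. The letters $\ca,\cb,\cc,\ce,\cx$ denote Grothendieck categories. We write $\Ex(\cb,\cc)=\grothflat(\cc,\cb)$ for the category of exact cocontinuous functors $\cb\to\cc$. Filtered colimits in it are computed pointwise.

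A \emph{cover} of an object is a jointly epimorphic family of morphisms into it. The family may be large, but it always has a small subcover. Covers can be composed, and cocontinuous functors preserve them.
\end{notat}

\subsection{Tensor products and exponentials}
The Grothendieck category $\ca\boxtimes\cc$ receives the universal functor $(a,c)\mapsto a\otimes c$ that is cocontinuous in each variable. We use its associativity and symmetry tacitly.

Let $\AAA\subseteq\ca$ and $\CCC\subseteq\cc$ be small full generating subcategories. By the Gabriel--Popescu theorem, $\ca$ is an exact reflective subcategory of $\Mod(\AAA)$, whose objects we call \emph{sheaves}. The kernel of the reflection consists of the \emph{torsion} modules, those in which each element is killed by a cover. A \emph{bimodule} is an object of $\Mod(\AAA\otimes\CCC)$. We need two facts.
\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
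\item The functor $Z\mapsto\Hom(-\otimes-,Z)$ identifies $\ca\boxtimes\cc$ with the bimodules that are sheaves in each variable. Its left adjoint $\#$ is exact and sends the bimodule represented by $(a,c)$ to $a\otimes c$ \cite[\S2 and Thm 5.4]{LRS}.
\item If $p$ and $q$ are exact and cocontinuous, then so is $p\boxtimes q$ \cite[\S3.2]{DR}.
\end{enumerate}

By the bicategorical Yoneda lemma, $\cx$ is an exponential $\cb^\ce$ precisely when there is $u\in\Ex(\cb,\cx\boxtimes\ce)$ such that
\begin{equation}\label{eq:univ}
\Ex(\cx,\ca)\longrightarrow\Ex(\cb,\ca\boxtimes\ce),\qquad p\longmapsto(p\boxtimes1)\,u,
\end{equation}
is an equivalence for every $\ca$.

\subsection{Continuous categories and compact morphisms}
The category $\ce$ is \emph{continuous} if $\colim\colon\Ind(\ce)\to\ce$ has a left adjoint.

\begin{thm}[{\cite[Thm 6.1]{DR}}]\label{thm:DR}
The exponential $\cb^\ce$ exists for every $\cb$ if and only if $\ce$ is continuous.
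\end{thm}

A morphism $m\colon e\to M$ is \emph{compact} if, for each morphism $g\colon M\to\colim_iM_i$ to a filtered colimit, $gm$ lifts to some $M_i$. The next criterion is a variant of the standard ones in \cite{JJ} and \cite[\S2.2]{KNP}. We prove the version that we need.

\begin{prop}\label{prop:compact}
A Grothendieck category $\ce$ is continuous if and only if each of its objects is covered by compact morphisms.
\end{prop}

\begin{proof}
Let $l$ be left adjoint to $\colim$. It is fully faithful, so $l(M)$ is a filtered diagram $(e_j)$ with colimit $M$. A morphism $M\to\colim_iM_i$ corresponds to a morphism of ind-objects $(e_j)\to(M_i)$. Hence each $e_j\to M$ is compact.

Conversely, let $\ce$ be locally $\lambda$-presentable, and let $\EEE$ consist of its $\lambda$-presentable objects. Then $\Ind(\EEE)\subseteq\Mod(\EEE)$ is the subcategory of left exact functors, which is closed under limits and filtered colimits. Sheafification restricts to a left exact reflection $L\colon\Ind(\EEE)\to\ce$. We claim that $L$ preserves products. Since products distribute over filtered colimits in $\Mod(\EEE)$, this says that
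\[
\theta\colon\colim_{(i_j)\in\prod I_j}\ \prod_jM_{j,i_j}\longrightarrow\prod_j\colim_{i\in I_j}M_{j,i}
\]
is invertible in $\ce$ for all directed systems $(M_{j,i})_{i\in I_j}$ in $\EEE$.

A compact morphism into the target lifts, one component at a time, to some $\prod_jM_{j,i_j}$. So $\theta$ is an epimorphism. Its kernel is the colimit of the objects $\prod_jK_{j,i_j}$, where $K_{j,i_j}=\bigcup_{i\ge i_j}\ker(M_{j,i_j}\to M_{j,i})$. Each component of a compact morphism into $\prod_jK_{j,i_j}$ lands in one member of the corresponding union, so the morphism becomes zero in the colimit. Thus $\ker\theta=0$.

It follows that $L$ preserves limits, and so it has a left adjoint, which is a section of $L$. Therefore $\ce$ is a retract of $\Ind(\EEE)$ by cocontinuous functors, and it is continuous by \cite[Prop 5.11]{DR}.
\end{proof}

\section{The tensor product over a field}

In this section $k$ is a field. For $c\in\cc$ the functor $\Mod(k)\to\cc$, $V\mapsto V\otimes_kc$, is then exact. By (T2), so is $-\otimes c\colon\ca\to\ca\boxtimes\cc$.

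\begin{defn}
A morphism $x\otimes c\to a\otimes d$ in $\ca\boxtimes\cc$ is \emph{decomposable} if it is a finite sum of morphisms $\alpha\otimes\gamma$. A cover of $x\otimes c$ is \emph{rectangular} if it has the form $(\xi_i\otimes\gamma_i)_i$.
\end{defn}

We first show that every morphism becomes decomposable on a rectangular cover. We then give a condition for it to be decomposable itself.

\subsection{Rectangular covers}
Call a bimodule \emph{separated} if it is torsion-free in each of the two variables.

\begin{lem}\label{lem:sep}
If $W$ is separated, the unit $W\to\#W$ is a monomorphism.
\end{lem}

\begin{proof}
The bimodules that are sheaves in the first variable form an exact reflective subcategory, whose kernel consists of the bimodules that are torsion in that variable. The injective envelope of $W$ is torsion-free for this localization, and a torsion-free injective is local. The same holds for the second variable. So $W$ embeds into a bimodule that is a sheaf in both variables, and the embedding factors through $\#W$.
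\end{proof}

\begin{prop}\label{prop:kunneth}\leavevmode
\begin{enumerate}
\item The map $\Hom(x,a)\otimes_k\Hom(c,d)\to\Hom(x\otimes c,a\otimes d)$ is injective.
\item Let $(\xi_i\otimes\gamma_i)$ be a rectangular cover of $x\otimes c$, and let $\beta\colon x\to a$ be nonzero. Then the $\gamma_i$ with $\beta\xi_i\neq0$ cover $c$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose $\AAA$ and $\CCC$ containing the four objects. Write an element of the bimodule represented by $(a,d)$ as $\sum\alpha_r\otimes\delta_r$, with the $\delta_r$ linearly independent. If a cover in the first variable kills it, then that cover kills every $\alpha_r$, so the element is zero. By symmetry the bimodule is separated, and Lemma \ref{lem:sep} applies.

(2) Let $q$ be the joint cokernel of these $\gamma_i$. Then $\beta\otimes q$ vanishes on the whole cover, so $\beta\otimes q=0$. By (1), $q=0$.
\end{proof}

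\begin{prop}\label{prop:rect}
Let $Z\in\ca\boxtimes\cc$. Suppose given subspaces $P(x,c)\subseteq\Hom(x\otimes c,Z)$, for all $x$ and $c$, which are stable under precomposition with the morphisms $\xi\otimes\gamma$ and whose elements cover $Z$. Then every $\varphi\colon x\otimes c\to Z$ restricts into $P$ on some rectangular cover.

In particular, finitely many morphisms $x\otimes c\to a\otimes d$ become decomposable on a common rectangular cover.
\end{prop}

\begin{proof}
Choose $\AAA$ and $\CCC$ containing $x$, $c$ and the objects that occur in a small subcover of $P$. The bimodule $W=\Hom(-\otimes-,Z)/P$ satisfies $\#W=0$. Call an element of $W$ \emph{negligible} if a rectangular cover with objects in $\AAA$ and $\CCC$ kills it. Let $W'$ consist of the elements whose restrictions along all $\xi\otimes\gamma$ are negligible. Since rectangular covers compose, $W'$ is closed under sums, so it is a sub-bimodule.

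Suppose that the class of $w$ in $W/W'$ is torsion in the first variable. Then so is the class of any restriction $w'$ of $w$ along a morphism $\xi\otimes\gamma$. Thus there is a cover $(\xi_j)$ such that the restrictions of $w'$ along the $\xi_j\otimes1$ are negligible, and then $w'$ is negligible. Hence $w\in W'$. By symmetry $W/W'$ is separated. As $\#(W/W')=0$, Lemma \ref{lem:sep} gives $W'=W$, and the class of $\varphi$ is negligible.

For the last assertion, let $P$ consist of the decomposable morphisms into $a\otimes d$, which include the identity, and compose covers.
\end{proof}

\subsection{Descent of decomposability}
The next statement is modelled on descent along open surjections of locales \cite{JT}. Set theorists will recognize Solovay's observation that two mutually generic extensions intersect in the ground model.

\begin{prop}\label{prop:descent}
Let $\varphi\colon e\otimes a'\to M\otimes a$ be a morphism in $\ce\boxtimes\ca$, and let $\beta\colon y\to b$ be a nonzero morphism in $\cb$. Suppose that in $\cb\boxtimes\ce\boxtimes\ca$ we have
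\[
\beta\otimes\varphi=\sum_{r=1}^n\psi_r\otimes\alpha_r
\]
for some $\psi_r\colon y\otimes e\to b\otimes M$ and $\alpha_r\colon a'\to a$. Then $\varphi$ is decomposable.
\end{prop}

\begin{proof}
We may assume that the $\alpha_r$ are linearly independent. Let $S$ be the class of those $\gamma\colon d\to e$ for which
\[
\varphi\circ(\gamma\otimes1)=\sum_rm_r^\gamma\otimes\alpha_r
\]
with suitable $m_r^\gamma\colon d\to M$. The $m_r^\gamma$ are unique by Proposition \ref{prop:kunneth}(1). So $S$ is a linear sieve, and $\gamma\mapsto m_r^\gamma$ is linear and natural.

Take a rectangular cover of $y\otimes e$ on which all $\psi_r$ are decomposable. For a member $\eta\otimes\gamma$ of it, write $\psi_r\circ(\eta\otimes\gamma)=\sum_t\beta_{rt}\otimes m_{rt}$. Then
\[
\beta\eta\otimes\bigl(\varphi\circ(\gamma\otimes1)\bigr)=\sum_{r,t}\beta_{rt}\otimes(m_{rt}\otimes\alpha_r).
\]
By Proposition \ref{prop:kunneth}(1), applied to $\cb$ and $\ce\boxtimes\ca$, this equality already holds in the tensor product of the two $\Hom$ spaces. If $\beta\eta\neq0$, we apply a linear form taking the value $1$ on $\beta\eta$ and find that $\gamma\in S$. Hence $S$ covers $e$, by Proposition \ref{prop:kunneth}(2).

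Now $\Hom(-,M)$ is a sheaf on any small generating subcategory containing $e$ and the domains of a subcover of $S$. So there are $m_r\colon e\to M$ with $m_r\gamma=m_r^\gamma$ on that subcover. Then $\varphi$ and $\sum_rm_r\otimes\alpha_r$ agree on a cover, and they are equal.
\end{proof}

\section{Main theorem}

We can now decide the existence of every exponential over a field.

\begin{thm}\label{thm:main}
Let $k$ be a field. The exponential $\cb^\ce$ exists in $\grothflat$ if and only if $\cb=0$ or $\ce$ is continuous. In particular, if $\cb^\ce$ exists for one nonzero $\cb$, then it exists for all $\cb$.
\end{thm}

The condition is sufficient by Theorem \ref{thm:DR} and because $0^\ce=0$. We prove its necessity in the first subsection, and turn to other base rings in the second.

\subsection{One nonzero exponential forces continuity}
The universal property singles out certain morphisms of $\ce$, which we call wavy after \cite{JJ}. They lift through filtered colimits, but the lifts live in $\cb\boxtimes\ce$. Proposition \ref{prop:descent} lets us bring a lift back to $\ce$ at the cost of a second wavy morphism.

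\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cx$ and $u$ satisfy \eqref{eq:univ}, and fix a nonzero object $b\in\cb$. For $M\in\ce$ the functor $-\otimes M\colon\cb\to\cb\boxtimes\ce$ is exact. So there are $p_M\in\Ex(\cx,\cb)$ and isomorphisms
\begin{equation}\label{eq:pM}
(p_M\boxtimes1)\,u\cong-\otimes M,
\end{equation}
both functorial in $M$. Since \eqref{eq:univ} is an equivalence, $M\mapsto p_M$ preserves filtered colimits. Applying $p_M\boxtimes1$ to a morphism $\tau\colon x\otimes e\to u(b)$ of $\cx\boxtimes\ce$ gives a morphism
\[
\tau_M\colon p_M(x)\otimes e\longrightarrow b\otimes M,
\]
which is natural in $M$. We call $m\colon e\to M$ \emph{wavy} if there are such a $\tau$, a morphism $\nu\colon y\to p_M(x)$ and a nonzero morphism $\beta\colon y\to b$ with
\begin{equation}\label{eq:wavy}
\tau_M\circ(\nu\otimes1_e)=\beta\otimes m.
\end{equation}
By naturality, $gm$ is then wavy for every $g\colon M\to M'$.

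\smallskip\noindent\textbf{Step 1.} \emph{Every object $M$ is covered by wavy morphisms.}

Let $P(y,e)$ be the set of all morphisms $\tau_M\circ(\nu\otimes1_e)\colon y\otimes e\to b\otimes M$, as $x$, $\tau$ and $\nu$ vary. Taking direct sums of the objects $x$ shows that it is a subspace. These subspaces are stable under precomposition with tensor products of morphisms. The $\tau$ cover $u(b)$, so the $\tau_M$ cover $b\otimes M$. Proposition \ref{prop:rect}, applied to the identity of $b\otimes M$, yields a rectangular cover $(\beta_i\otimes m_i)$ contained in $P$. The $m_i$ with $\beta_i\ne0$ are wavy. They cover $M$ by Proposition \ref{prop:kunneth}(2), because $1_b\neq0$.

\smallskip\noindent\textbf{Step 2.} \emph{Let $m\colon e'\to e$ be wavy, and let $\varphi\colon e\otimes a'\to M\otimes a$ be a morphism in $\ce\boxtimes\ca$, for any $\ca$. Then the morphisms $\xi$ into $a'$ for which $\varphi\circ(m\otimes\xi)$ is decomposable cover $a'$.}

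Consider \eqref{eq:univ} for the category $\cb\boxtimes\ca$. By \eqref{eq:pM}, it sends the exact functors $p_e(-)\otimes a'$ and $p_M(-)\otimes a$ to $-\otimes e\otimes a'$ and $-\otimes M\otimes a$. As it is full, the natural transformation $1\otimes\varphi$ between the latter comes from some
\[
\chi\colon p_e(-)\otimes a'\Longrightarrow p_M(-)\otimes a.
\]
Let $\tau\colon x\otimes e'\to u(b)$, $\nu\colon y\to p_e(x)$ and $\beta$ witness that $m$ is wavy. The naturality of $\chi\boxtimes1$ with respect to $\tau$ reads
\[
(1_b\otimes\varphi)\circ(\tau_e\otimes1_{a'})=(\tau_M\otimes1_a)\circ(\chi_x\otimes1_{e'}).
\]
Put $\sigma=\chi_x\circ(\nu\otimes1_{a'})\colon y\otimes a'\to p_M(x)\otimes a$. Precomposing with $\nu$ and using \eqref{eq:wavy}, we get
\[
\beta\otimes\bigl(\varphi\circ(m\otimes1_{a'})\bigr)=(\tau_M\otimes1_a)\circ(\sigma\otimes1_{e'}).
\]
Choose a rectangular cover of $y\otimes a'$ on which $\sigma$ is decomposable. For a member $\eta\otimes\xi$ of it, write $\sigma\circ(\eta\otimes\xi)=\sum_r\nu_r\otimes\alpha_r$. Then
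\[
\beta\eta\otimes\bigl(\varphi\circ(m\otimes\xi)\bigr)=\sum_r\bigl(\tau_M\circ(\nu_r\otimes1_{e'})\bigr)\otimes\alpha_r.
\]
If $\beta\eta\ne0$, then $\varphi\circ(m\otimes\xi)$ is decomposable by Proposition \ref{prop:descent}. These $\xi$ cover $a'$ by Proposition \ref{prop:kunneth}(2).

\smallskip\noindent\textbf{Step 3.} \emph{If $m\colon e'\to e$ and $n\colon e\to M$ are wavy, then $nm$ is compact.}

Let $g\colon M\to N=\colim_iM_i$ be a morphism to a filtered colimit, with structure maps $\iota_i$. Let $\tau$, $\nu\colon y\to p_N(x)$ and $\beta$ witness that $gn$ is wavy. Form the pullbacks $y_i=y\times_{p_N(x)}p_{M_i}(x)$, with second projections $\nu_i$. Since $p_N(x)=\colim_ip_{M_i}(x)$ and filtered colimits are exact, the $y_i$ cover $y$. Fix $i$ such that the restriction $\beta_i\colon y_i\to b$ of $\beta$ is nonzero. The morphism $\varphi=\tau_{M_i}\circ(\nu_i\otimes1)\colon y_i\otimes e\to b\otimes M_i$ satisfies
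\[
(1\otimes\iota_i)\circ\varphi=\beta_i\otimes gn.
\]
By Step 2 with $\ca=\cb$, there is a morphism $\xi$ into $y_i$ such that $\beta_i\xi\neq0$ and $\varphi\circ(\xi\otimes m)$ is decomposable, say equal to $\sum_r\alpha_r\otimes m_r$. Hence
\[
\beta_i\xi\otimes gnm=\sum_r\alpha_r\otimes\iota_im_r.
\]
Choose a linear form $\ell$ with $\ell(\beta_i\xi)=1$. Proposition \ref{prop:kunneth}(1) gives $gnm=\iota_i\circ\sum_r\ell(\alpha_r)m_r$, which is the required lift.

\smallskip\noindent\textbf{Step 4.} Using Step 1 twice, we cover any object by composites of two wavy morphisms. These are compact by Step 3, so $\ce$ is continuous by Proposition \ref{prop:compact}.
\end{proof}

\subsection{Other base rings}
Let $k$ be arbitrary again, and let $\pp$ be a prime ideal with residue field $k(\pp)$. Consider the images of the endomorphisms $t\cdot1_b$ for $t\in\pp$ and $b\in\cb$, and their kernels and cokernels for $t\notin\pp$. Let $\cb(\pp)$ be the quotient of $\cb$ by the localizing subcategory that these objects generate. It is $k(\pp)$-linear, and $\Ex(\cb(\pp),\cc)\simeq\Ex(\cb,\cc)$ for every $k(\pp)$-linear $\cc$.

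\begin{cor}\label{cor:fibres}
If $\cb^\ce$ exists, then $\ce\boxtimes\Mod(k(\pp))$ is continuous for every $\pp$ with $\cb(\pp)\ne0$.
\end{cor}

\begin{proof}
Between $k(\pp)$-linear categories, linear functors and tensor products are the same over $k$ and over $k(\pp)$. Put $\ce'=\ce\boxtimes\Mod(k(\pp))$. For $k(\pp)$-linear $\ca$ we have $\ca\boxtimes\ce'\simeq\ca\boxtimes\ce$, and therefore
\[
\Ex(\cb(\pp),\ca\boxtimes\ce')\simeq\Ex(\cb,\ca\boxtimes\ce)\simeq\Ex(\cb^\ce,\ca)\simeq\Ex((\cb^\ce)(\pp),\ca).
\]
So $\cb(\pp)^{\ce'}$ exists over $k(\pp)$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{prop}\label{prop:onlyfields}
If $k\neq0$ is not a field, then $\cb^\ce$ exists for some nonzero $\cb$ and some non-continuous $\ce$.
\end{prop}

\begin{proof}
Let $t\in k$ be a nonzero non-unit. If $t$ is not nilpotent, put $\cb=\Mod(k[1/t])$ and choose a maximal ideal $\mm\ni t$. If $t$ is nilpotent, put $\cb=\Mod(k)$ and choose a maximal ideal $\mm\supseteq\Ann(t)$; again $t\in\mm$. Let $\ce$ be a non-continuous $k/\mm$-linear category, as in Example \ref{exa:smooth} below.

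Let $f\in\Ex(\cb,\ca\boxtimes\ce)$, and note that $\mm$ acts as zero on $\ca\boxtimes\ce$. In the first case $t$ also acts invertibly on the values of $f$, so $f=0$. In the second case $f$ takes the monomorphism $t\colon k/\Ann(t)\to k$ to the zero endomorphism of $f(k)$, so again $f=0$. Thus the zero category is an exponential $\cb^\ce$.
\end{proof}

\section{Exponentiable schemes}

Here $k$ is any commutative ring. By Theorem \ref{thm:DR}, a scheme $X$ is exponentiable if and only if the Grothendieck category $\Qcoh(X)$ \cite[Tag 077P]{Stacks} is continuous. We translate this into conditions on $X$.

\begin{notat}
From now on, sheaves and ideals on a scheme are quasi-coherent. An ideal $J$ is \emph{the unit on} $U$ if $J|_U=\co_U$. For an open $V\subseteq X$ we denote by $R_V$ the radical ideal of $X\setminus V$.

For ideals $J$ and $I$ we write $J\ll I$ if every directed family of ideals whose union contains $I$ has a member containing $J$. The lattice of ideals is \emph{continuous} if every $I$ is the union of the directed family $\{J\ll I\}$. In that case, if $I$ is the unit on a quasi-compact open, then so is some $J\ll I$.
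\end{notat}

We use two standard facts. If $V$ is quasi-compact and quasi-separated, then $\Qcoh(V)$ is locally finitely presentable, and its finitely presentable objects are the sheaves of finite presentation \cite[\S6.9]{EGA}. If $j\colon V\to X$ is a quasi-compact open of a quasi-separated scheme, then $j_*$ preserves quasi-coherence and filtered colimits.

\begin{defn}
A quasi-separated scheme is \emph{controlled} if for every quasi-compact open $U$ there are a quasi-compact open $V$ and an ideal $J$, the unit on $U$, which annihilates every sheaf that vanishes on $V$. Following \cite[\S5.1]{Hub}, it is \emph{taut} if quasi-compact opens have quasi-compact closure.

A local ring with maximal ideal $\mm$ is \emph{Hausdorff} if $\bigcap_n\mm^n=0$. Noetherian local rings are Hausdorff by Krull's intersection theorem.
\end{defn}

\begin{thm}\label{thm:schemes}
For a quasi-separated scheme $X$, consider the conditions:
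\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is controlled;
\item $X$ is exponentiable;
\item the lattice of ideals of $X$ is continuous.
\end{enumerate}
Then \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}. The three are equivalent if the points whose local ring is not Hausdorff can be covered by countably many affine opens. If all local rings are Hausdorff, they hold if and only if $X$ is taut.
\end{thm}

\begin{proof}
\textbf{Step 1.} \emph{\textup{(a)} implies \textup{(b)}.}
Let $F$ be a sheaf, $U$ an affine open and $s\in F(U)$. By Proposition \ref{prop:compact}, it suffices to find a compact morphism into $F$ whose image contains $s$. Choose $J$ and $j\colon V\to X$ as in the definition, enlarging $V$ so that it contains $U$.

We use a standard device of almost ring theory \cite{GR}. For any sheaf $H$, the kernel and cokernel of $\eta_H\colon H\to j_*j^*H$ vanish on $V$, so $J$ annihilates them. Multiplication therefore induces maps $J\otimes j_*j^*H\to\operatorname{im}\eta_H$ and $J\otimes\operatorname{im}\eta_H\to H$. Together they give
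\[
\theta_H\colon J\otimes J\otimes j_*j^*H\longrightarrow H,
\]
natural in $H$, such that $\theta_H\circ(1\otimes1\otimes\eta_H)$ is multiplication.

Choose a finitely presentable $P\in\Qcoh(V)$ and a morphism $P\to j^*F$ whose image contains $s$. Put $G=F\times_{j_*j^*F}j_*P$, so that $j^*G\cong P$. Multiplication and the first projection define $\pi\colon J\otimes J\otimes G\to F$, whose image contains $s$. Let $g\colon F\to\colim_iH_i$ be a morphism to a filtered colimit. The composite $P\to\colim_ij^*H_i$ lifts to some $j^*H_i$, which gives $h\colon G\to j_*P\to j_*j^*H_i$. By the two properties of $\theta$, the morphism $\theta_{H_i}\circ(1\otimes1\otimes h)$ lifts $g\pi$. So $\pi$ is compact.

\smallskip\noindent\textbf{Step 2.} \emph{\textup{(b)} implies \textup{(c)}, for any scheme.}
By Proposition \ref{prop:compact}, an ideal $I$ is the sum of the images of the compact morphisms into it. Each such image $J$ satisfies $J\ll I$.

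\smallskip\noindent\textbf{Step 3.} \emph{\textup{(c)} implies \textup{(a)} under the countability hypothesis.}
Let $U$ be a quasi-compact open. Choose ideals $J\ll J'\ll\co_X$ that are the unit on $U$. For fixed $n$, the ideals $R_V^{\,n}$ with $V$ quasi-compact form a directed family with union $\co_X$. So there are quasi-compact opens $V_1\subseteq V_2\subseteq\cdots$ with $J'\subseteq R_{V_n}^{\,n}$. We may assume that their union contains all points with non-Hausdorff local ring. For $y$ outside the union we then have $J'_y\subseteq\bigcap_n\mm_y^n=0$. Consequently the support of a section of $J'$ over an affine open, being quasi-compact, lies in some $V_n$.

We claim that, for some $n$, the ideal $J$ lies in every ideal that is the unit on $V_n$. Otherwise choose ideals $I_n\not\supseteq J$, with $I_n$ the unit on $V_n$. A section of $J'$ over an affine open lies in all but finitely many $I_n$. We can therefore define ideals
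\[
K_n=\ker\Bigl(J'\longrightarrow\bigoplus_{m\ge n}\co_X/I_m\Bigr),
\]
and they increase to $J'$. Then $J\subseteq K_n\subseteq I_n$ for some $n$, a contradiction.

Take $n$ as in the claim, and let $H$ vanish on $V_n$. Let $s$ be a section of $H$ over an affine open $w\colon W\to X$. The kernel of $s\colon\co_X\to w_*w^*H$ is the unit on $V_n$, so it contains $J$. Thus $J$ annihilates $H$.

\smallskip\noindent\textbf{Step 4.} \emph{A controlled scheme with Hausdorff local rings is taut.}
Given $U$, choose $J$ and $V$ as in the definition. Then $J\subseteq R_V^{\,n}$ for all $n$, so $J_y=0$ for $y\notin V$. Let $W$ be an affine neighbourhood of such a point $y$. There are finitely many sections of $J$ over $W$ without common zero on $U\cap W$. They all vanish on a neighbourhood of $y$, so $y\notin\overline U$. Hence $\overline U$ is a closed subset of $V$, and it is quasi-compact.

\smallskip\noindent\textbf{Step 5.} \emph{A taut scheme is controlled.}
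Given $U$, choose quasi-compact opens $V\supseteq\overline U$ and $V'\supseteq\overline V$. Let $I\subseteq R_U|_{V'}$ be an ideal of finite type that is the unit on $U$. It is nilpotent on each affine open of $V'$ disjoint from $U$. As $V'\setminus V$ is quasi-compact, some power $I^n$ has support inside $V$. That support is closed in $V'$, and hence in $X$, since $\overline V\subseteq V'$. The extension of $I^n$ by zero annihilates every sheaf that vanishes on $V$.
\end{proof}

\begin{cor}\label{cor:noeth}
A locally noetherian scheme $X$ is exponentiable if and only if its irreducible components are quasi-compact. If $k$ is a field and $Y$ is any nonempty scheme, this is also equivalent to the existence of $\Qcoh(Y)^{\Qcoh(X)}$.
\end{cor}

\begin{proof}
The scheme $X$ is quasi-separated and has Hausdorff local rings. The closure of a quasi-compact open is a finite union of irreducible components, and each component is closed in such a closure. So $X$ is taut exactly when its components are quasi-compact. Now apply Theorems \ref{thm:schemes} and \ref{thm:main}.
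\end{proof}

\section{Examples from algebraic geometry}

We first show that neither hypothesis of \cite[Prop 7.2]{DR} can be omitted. We then show that Theorem \ref{thm:schemes} needs its countability hypothesis. Throughout, $\FF$ is a field over $k$.

\subsection{First examples}

\begin{exa}\label{exa:smooth}
The affine line over $\FF$ with infinitely many origins is locally noetherian and irreducible, but not quasi-compact. By Corollary \ref{cor:noeth} it is not exponentiable. The same holds for the smooth separated toric surface whose maximal cones are spanned by $(n,1)$ and $(n+1,1)$, for $n\in\mathbb Z$.
\end{exa}

\begin{exa}
A quasi-compact scheme need not be exponentiable. Glue two copies $U$ and $W$ of $\Spec\FF[x_1,x_2,\dots]$ away from the origin. An ideal that is the unit on $U$ amounts to an ideal of $\co(W)$ containing a power of each $x_i$. Let $I$ correspond to $(x_1,x_2,\dots)$. If the lattice of ideals were continuous, some $J\ll I$ would be the unit on $U$, and so would contain powers $x_i^{a_i}$. But the ideals $(x_1,\dots,x_n)+(x_i^{a_i+1}:i>n)$ increase to $I$, and none of them contains $J$. We conclude by Step 2 of Theorem \ref{thm:schemes}.
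\end{exa}

\begin{exa}\label{exa:valuation}
An exponentiable scheme need not be taut. Let $A\supseteq\FF$ be a valuation ring whose prime ideals are $0=\pp_0\subsetneq\pp_1\subsetneq\cdots$ and $\mm=\bigcup_n\pp_n$. Then $X=\Spec A\setminus\{\mm\}$ is the familiar scheme without closed points. It is irreducible and not quasi-compact. Choose $g_n\in\pp_{n+1}\setminus\pp_n$, so that $X$ is the increasing union of the opens $D(g_n)=\Spec A_{\pp_n}$. Every power of $g_{n+1}$ divides $g_n$, so $g_n$ annihilates all sheaves that vanish on $D(g_{n+1})$. Thus $X$ is controlled, hence exponentiable.

Yet every finitely presentable object $F$ of $\Qcoh(X)$ is zero. Indeed $F=\bigcup_ng_nF$, so $F=g_nF$ for some $n$. For $m>n$ the restriction of $F$ to $D(g_m)$ is finitely presented, and it vanishes by Nakayama's lemma.
\end{exa}

\subsection{Beyond the countability hypothesis}
Let $\kappa$ be an uncountable regular cardinal with a \emph{J\'onsson function} $\Phi$. This is a map from the finite subsets of $\kappa$ to $\kappa$ which remains surjective on the finite subsets of any $H\subseteq\kappa$ of size $\kappa$. For $\kappa=\omega_1$, choose surjections $e_\alpha\colon\{1,2,\dots\}\to\alpha+1$ and put $\Phi(T)=e_{\min T}(|T|)$ for $T\neq\emptyset$.

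Call a pair $(\gamma,T)$ \emph{admissible} if $T\subseteq\kappa$ is finite and nonempty, $\gamma<\min T$, and $\gamma=\Phi(T')$ for some $T'\subseteq T$. Let $A$ be the commutative $\FF$-algebra with generators $f_\alpha$, for $\alpha<\kappa$, and $z_{\gamma,T,\alpha}$, subject to
\[
f_\gamma=\sum_{\alpha\in T}z_{\gamma,T,\alpha}\,f_\alpha^{|T|}\qquad\text{for all admissible }(\gamma,T).
\]
Put $U_\alpha=D(f_\alpha)$, and consider the separated scheme $X_\kappa=\bigcup_\alpha U_\alpha\subseteq\Spec A$.

\begin{prop}\label{prop:large}\leavevmode
\begin{enumerate}
\item The lattice of ideals of $X_\kappa$ is continuous, but $X_\kappa$ is not controlled.
\item If $\kappa$ is weakly compact, then $X_\kappa$ is exponentiable.
\item The scheme $X_{\omega_1}$ is not exponentiable.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{Covers.}
Let $H\subseteq\kappa$ have size $\kappa$. For every $\gamma$ there are admissible pairs $(\gamma,T)$ with $T\subseteq H$ arbitrarily large. So $f_\gamma\in(f_\alpha^n:\alpha\in H)$ for all $n$, and the $U_\alpha$ with $\alpha\in H$ cover $X_\kappa$. Any function $\kappa\to\omega$ is constant on such a set $H$. This has two consequences:
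\begin{enumerate}[label=(\roman*)]
\item an ideal of $A$ that contains a power of each $f_\alpha$ contains every $f_\gamma$;
\item a global section of a sheaf that vanishes on $U_\gamma$ is killed by a power of $f_\gamma$.
\end{enumerate}
Similarly, let $s\in G(U_\gamma)$ be a section of a sheaf. For each $\alpha$ choose $s_\alpha\in G(U_\alpha)$ agreeing with $f_\gamma^{n_\alpha}s$ on $U_\alpha\cap U_\gamma$. Then $n_\alpha$ has a constant value $n$ on a set $H$ of size $\kappa$, and for $\alpha<\beta$ in $H$ there are integers $m(\alpha,\beta)$ with
\begin{equation}\label{eq:m}
f_\gamma^{m(\alpha,\beta)}(s_\beta-s_\alpha)=0\quad\text{on }U_\alpha\cap U_\beta.
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{Points.}
For finite $S\subseteq\kappa$, let $\overline S$ be its closure under the rule: if $(\gamma,T)$ is admissible and $T\subseteq\overline S$, then $\gamma\in\overline S$. The set $\overline S$ is finite. To see this, visit its elements in decreasing order. At $\alpha$, the finitely many $T$ with minimum $\alpha$ add finitely many smaller elements, and a decreasing sequence of ordinals must stop. Note also that $\overline S$ lies in every ordinal containing $S$.

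Put $v=0$ outside $\overline S$. On $\overline S$ choose integers $v(\gamma)\geq1$, in decreasing order of $\gamma$, so that each admissible $(\gamma,T)$ has some $\alpha\in T$ with $v(\gamma)\ge|T|\,v(\alpha)$. Then $f_\alpha\mapsto t^{v(\alpha)}$ extends to a homomorphism $A\to\FF[t]$. It defines a morphism $h_S\colon\mathbb A^1_\FF\to X_\kappa$, and $h_S(0)\in U_\alpha$ exactly when $\alpha\notin\overline S$.

\smallskip\noindent\textbf{Step 3.} \emph{Proof of \textup{(1)}.}
Let $I$ be an ideal. By (ii) for $\co/I$, it is generated by the elements $r\in A$ that are global sections of $I$, and hence by the products $f_\gamma r$. Suppose that $I$ lies in a directed union $\bigcup_iI_i$. The $g\in A$ for which $gr$ is a global section of some $I_i$ form an ideal. It contains a power of each $f_\alpha$ by (ii), so it contains $f_\gamma$ by (i). Thus $f_\gamma r\co\ll I$, and the lattice is continuous.

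Suppose that $J$ and $V$ witness control for $U=U_0$, and choose a finite $S$ with $V\subseteq\bigcup_{\alpha\in S}U_\alpha$. By (ii), some $f_0^m$ is a global section of $J$. It annihilates $\co/(f_\alpha^N:\alpha\in S)$ for all $N$. Pulling back along $h_S$, we find that every $t^N$ divides $t^{mv(0)}$, which is absurd.

\smallskip\noindent\textbf{Step 4.} \emph{Proof of \textup{(2)}.}
By weak compactness, every map from the pairs in $H$ to $\omega$ is constant on the pairs of a subset of size $\kappa$ \cite[\S7]{Kanamori}. So we may take $m(\alpha,\beta)=m$ constant in \eqref{eq:m}, and then the $f_\gamma^ms_\alpha$ glue. Thus any section over $U_\gamma$ extends to $X_\kappa$ after multiplication by a power of $f_\gamma$. In particular $\co$ is a generator.

Let $s$ be a global section of a filtered colimit $\colim_iF_i$. Over $U_\alpha$ it lifts to some $F_i$. Extending the lift and using (ii), we see that some $f_\alpha^ns$ lifts globally. By (i), every $f_\gamma s$ lifts to some $F_i$. So the morphisms $f_\gamma\colon\co\to\co$ are compact, as are their composites with morphisms out of $\co$. These cover every sheaf, and Proposition \ref{prop:compact} applies.

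\smallskip\noindent\textbf{Step 5.} \emph{Some extensions of $\co$ on $X_{\omega_1}$.}
We use Todor\v{c}evi\'c's function $\rho(\alpha,\beta)\in\omega$, defined for $\alpha<\beta<\omega_1$ \cite[Ch.~3]{Tod}. Each $\rho(-,\beta)$ is finite-to-one, and for $\alpha<\beta<\gamma$,
\[
\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\},\qquad
\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}.
\]
For $i=(\delta,l)\in\omega_1\times\omega$, put $S_i=\{\alpha<\delta:\rho(\alpha,\delta)\le l\}$ and $y_i=h_{S_i}(0)$. Let $C_\beta=\{(\delta,\rho(\delta,\beta)):\delta<\beta\}$.

For $\alpha<\beta$, the sets $C_\alpha$ and $C_\beta$ differ in only finitely many $i$ with $y_i\in U_\alpha$. Indeed, all but finitely many $\delta<\beta$ satisfy $\rho(\delta,\beta)>\rho(\alpha,\beta)$. For such a $\delta<\alpha$ the inequalities give $\rho(\delta,\alpha)=\rho(\delta,\beta)$. For such a $\delta>\alpha$ they give $\alpha\in S_{(\delta,\rho(\delta,\beta))}$.

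Given integers $N_i\ge1$, let $K_i$ be the direct image of $\FF[t]/(t^{N_i})$ under $h_{S_i}$, a skyscraper at $y_i$. Put $K=\bigoplus_iK_i$. By the previous paragraph, the differences of indicator functions $c_{\alpha\beta}=1_{C_\beta}-1_{C_\alpha}$ define sections of $K$ over $U_\alpha\cap U_\beta$. They form a \v{C}ech cocycle. We obtain an extension $0\to K\to F\to\co\to0$ with lifts $\sigma_\alpha\in F(U_\alpha)$ of $1$ such that $\sigma_\beta-\sigma_\alpha=c_{\alpha\beta}$. Then $\co$ is the filtered colimit of the sheaves $F_Q=F/\bigoplus_{i\in Q}K_i$, for $Q$ finite.

\smallskip\noindent\textbf{Step 6.} \emph{Proof of \textup{(3)}.}
Suppose that $X_{\omega_1}$ is exponentiable. Taking a finite direct sum in Proposition \ref{prop:compact}, we find a compact morphism $\pi\colon G\to\co$ and $s\in G(U_0)$ with $\pi(s)=1$. Choose $s_\alpha$, $H$, $n$ and $m(\alpha,\beta)$ as in Step 1, with $\gamma=0$. By first increasing the $n_\alpha$, we may assume that $\pi(s_\alpha)=f_0^n$ for $\alpha\in H$.

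Let $\lambda$ range over the closed unbounded set of limit points of $H$. Choose $\beta(\lambda)\in H$ with $\beta(\lambda)\ge\lambda+\omega$, and put
\[
D_\lambda=\{(\delta,l)\in C_{\beta(\lambda)}:\lambda\le\delta<\lambda+\omega\}.
\]
These sets are infinite and pairwise disjoint. For $i\in D_\lambda$ choose $\alpha(i)\in(H\cap\lambda)\setminus\overline{S_i}$. Then $y_i\in U_{\alpha(i)}\cap U_{\beta(\lambda)}$, and the $i$-th component of $c_{\alpha(i)\beta(\lambda)}$ is $1$. Choose $N_i$ so large that $f_0^{\,n+m(\alpha(i),\beta(\lambda))}$ is nonzero in $\FF[t]/(t^{N_i})$. Put $N_i=1$ for all other $i$, and form $F$ as in Step 5.

Being compact, $\pi$ lifts to some $F_Q$. The lift sends $s_\alpha$ to $f_0^n\sigma_\alpha+g_\alpha$, where $g_\alpha\in\bigoplus_{i\notin Q}K_i(U_\alpha)$. By \eqref{eq:m},
\[
f_0^{m(\alpha,\beta)}\bigl(f_0^nc_{\alpha\beta}+g_\beta-g_\alpha\bigr)=0
\]
in all components outside $Q$. For each $\lambda$ pick $i_\lambda\in D_\lambda\setminus Q$ at which $g_{\beta(\lambda)}$ vanishes. By the choice of $N_{i_\lambda}$, the section $g_{\alpha(i_\lambda)}$ is nonzero at $i_\lambda$. Since $\alpha(i_\lambda)<\lambda$, Fodor's lemma gives an $\alpha$ with $\alpha(i_\lambda)=\alpha$ for uncountably many $\lambda$. Then $g_\alpha$ has infinitely many nonzero components, a contradiction.
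\end{proof}

\begin{rem}
By (1) and (3), a separated scheme with a continuous lattice of ideals need not be exponentiable. A weakly compact cardinal remains weakly compact in the constructible universe, where every infinite cardinal has a J\'onsson function \cite[Ch.~17--18]{Jech}. So if weakly compact cardinals are consistent, then by (1) and (2) it is not provable in ZFC that exponentiable separated schemes are controlled.
\end{rem}

\end{document}
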